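\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{An $L^p$ to $L^\infty$ approach for the Landau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Landau--Coulomb equation on the torus for initial data without vacuum in a polynomially weighted $L^p$ space, with $p$ large but finite. The data may be large, discontinuous and of unbounded density. We construct a unique local weak solution. It is global and converges to a Maxwellian if the datum is close to that Maxwellian in $L^1$.
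The first step is a H\"older estimate with an absolute exponent and a constant that is polynomial in the ellipticity. It comes from velocity averaging applied to the diffusion matrix, and it yields $L^p\to L^\infty$ smoothing.
The second step uses averaging again to offset the singularity of the velocity gradient at $t=0$, and this gives uniqueness.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{landau}
\cT F:=\partial_tF+v\cdot\nabla_xF=Q(F,F):=\nabla_v\cdot(\sigma_F\nabla_vF-b_FF),\qquad F(0)=F_0,
\end{equation}
for a density $F(t,x,v)\ge0$, with $x\in\T^3=\R^3/\mathbb Z^3$ and $v\in\R^3$. The coefficients are
\[
\sigma_f=\phi*_vf,\qquad \phi(z)=\frac1{|z|}\Big(I-\frac{z\otimes z}{|z|^2}\Big),\qquad b_f=\nabla_v\cdot\sigma_f .
\]
Since $\nabla_v\cdot b_f=-8\pi f$, the collision operator has the further forms
\begin{equation}\label{forms}
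\begin{split}
Q(F,F)&=\sigma_F:D_v^2F+8\pi F^2
=\nabla_v\cdot(\sigma_F\nabla_vF)-b_F\cdot\nabla_vF+8\pi F^2\\
&=D_v^2:(\sigma_FF)-2\nabla_v\cdot(b_FF).
\end{split}
\end{equation}
Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$. A datum has the same conserved quantities as $\mu$ when
\begin{equation}\label{cons}
\iint_{\T^3\times\R^3}(F_0-\mu)\,(1,v,|v|^2)\,dxdv=0 .
\end{equation}
We write
\[
w=\la v\ra=(1+|v|^2)^{1/2},\qquad \|f\|_{p,k}=\|w^kf\|_{L^p(\T^3\times\R^3)},\qquad \Delta_hf=f(t,x+h,v)-f(t,x,v),
\]
and we fix the numbers
\[
\gamma=\tfrac1{50},\qquad \kappa=\tfrac1{200},\qquad \alpha=\tfrac1{1350},\qquad n=10^5 .
\]
For $0<\delta\le1/4$, we say that $f\ge0$ satisfies the no-vacuum condition $(\mathrm N_\delta)$ if
\begin{equation*}
\text{for each $x_0$ there is $v_0$ with $|v_0|\le1/\delta$ and $f\ge\delta$ a.e. on $B_\delta(x_0)\times B_\delta(v_0)$.}\tag{$\mathrm N_\delta$}
\end{equation*}
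This is the positivity condition used for uniqueness in \cite{HST,HW,W}.

\begin{definition}\label{def}
A function $F\ge0$ is a \emph{weak solution} on $[0,T]$ if
\[
w^2F\in C([0,T];L^2),\qquad \sup_{0<t\le T}t^{\kappa}\|F(t)\|_{\infty,6}<\infty,\qquad \nabla_vF\in L^2_{\rm loc}((0,T]\times\T^3\times\R^3),
\]
$F(0)=F_0$, and the equation in \eqref{landau} holds in the sense of distributions. A solution $F\ge0$ is \emph{regular} on a compact time interval if it is smooth there and each of its derivatives is uniformly $O(w^{-j})$ for every $j$.
\end{definition}

Our main theorem is the following.

\begin{theorem}[Main results]\label{main}
Let $10^{13}\le p<\infty$, $k\ge10^6$, $K\ge1$ and $0<\delta\le1/4$, and put $\theta=2n/p$. There are $T\in(0,1]$, $\varepsilon>0$ and $C$, depending only on $p,k,K,\delta$, such that the following holds whenever
\begin{equation}\label{data}
F_0\ge0,\qquad \|F_0\|_{p,k}\le K,\qquad F_0\text{ satisfies }(\mathrm N_\delta).
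\end{equation}
\begin{enumerate}
\item Problem \eqref{landau} has a unique weak solution $F$ on $[0,T]$.
\item The solution is continuous for $t>0$. For $0<t\le T$ and $h\in\R^3$,
\begin{equation}\label{est}
\begin{aligned}
\|F(t)\|_{p,k}&\le2\|F_0\|_{p,k},&\quad \|F(t)\|_{\infty,k-1}&\le Ct^{-\theta},\\
\|\nabla_vF(t)\|_{\infty,k/2}&\le Ct^{-1/2-\kappa},&\quad \|\Delta_hF(t)\|_{\infty,k/2}&\le Ct^{-2\kappa}|h|^\alpha .
\end{aligned}
\end{equation}
\item If in addition \eqref{cons} holds and $\|F_0-\mu\|_{L^1}\le\varepsilon$, then $F$ extends to a weak solution on every time interval, and the extension is unique. For $t\ge T$,
\begin{gather}
\|F(t)\|_{\infty,k-1}+\|\nabla_vF(t)\|_{\infty,k/2}+\sup_{h\ne0}|h|^{-\alpha}\|\Delta_hF(t)\|_{\infty,k/2}\le C,\label{glob}\\
\|F(t)-\mu\|_{\infty,(k-1)/2}\le C(1+t)^{-\alpha k/200}.\label{decay}
\end{gather}
\end{enumerate}
\end{theorem}

Bounded data are included, because $\|F_0\|_{p,k}\le C\|F_0\|_{\infty,k+1}$. So is $F_0=\rho_0(x)\mu(v)$ for any $\rho_0\in L^p(\T^3)$ with $\rho_0\ge1/2$, even one that is unbounded on every open set.

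Global solutions near $\mu$ were first built by Guo \cite{Guo} in high-order Sobolev spaces. The regularity was lowered to $H^2_xL^2_v$ in \cite{CM} and to the Wiener algebra in $x$ in \cite{DLSS}. Our starting point is the theorem of Kim, Guo and Hwang \cite{KGH}. It treats $F_0=\mu+\sqrt\mu f_0$ with $f_0$ small in a weighted $L^\infty$ norm, and it also requires bounds on $\nabla_vf_0$ and on the initial time derivative. Chen, Nguyen and Yang \cite{CNY} treat perturbations in the whole space that are small in a scaling-critical norm. That norm allows singularities in $v$, but it contains a supremum in $x$. For domains with boundary see \cite{CM2,OW}.

For large data, Henderson, Snelson and Tarfulea \cite{HST} constructed local solutions from bounded measurable data. They proved uniqueness for H\"older data and left the bounded case open. Henderson and Wang \cite{HW} reduced the regularity in $v$ to a logarithmic modulus. Alonso, Gualdani and Sun \cite{AGS} proved uniqueness of continuous solutions after adding a viscosity. Most recently, Wang \cite{W} proved uniqueness of uniformly continuous solutions of the equation itself.

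Theorem \ref{main} goes beyond these results in two ways. Uniqueness needs neither smallness nor continuity; as far as we know, this is new even for bounded data. Moreover, local and global well-posedness hold with unbounded density, whereas the data in the periodic and whole-space results above have bounded density. In comparison with \cite{KGH}, we remove the derivative bounds, the Gaussian decay and the boundedness of the datum, and we ask for smallness only in $L^1$.

There are also limits to what we prove. We treat only the Coulomb potential on the torus, while \cite{HST,HW,W} cover soft potentials in $\R^3$. We exclude vacuum, and our estimates have polynomial weights rather than the Gaussian weight of \cite{KGH}. The thresholds for $p$ and $k$ come from crude bookkeeping (scaling suggests $p>6$). What matters is that they are finite and do not depend on $K$ or $\delta$.

For $L^p$ data the matrix $\sigma_F$ can be unbounded as $t\to0$. The H\"older exponent given by De Giorgi's method \cite{GIMV}, on which \cite{KGH,HST} rely, degenerates with the ellipticity ratio. We replace that method by an estimate with polynomial constants, proved in Sections \ref{sec:av} and \ref{sec:holder}.

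\begin{theorem}\label{thm:holder}
Let $m\ge n$, $M\ge2$ and $0<T\le1/M$. Let $G$ be a regular solution on $[0,T]$ with
\begin{equation}\label{hyp}
\|G(t)\|_{\infty,m}\le M,\qquad \sigma_G\ge M^{-1}w^{-3}I .
\end{equation}
Then, for $0<t\le T$ and with $C$ depending only on $m$,
\begin{equation}\label{reg}
\|\Delta_hG(t)\|_{\infty,m-n}\le CM^n\Big(\frac{|h|}{t^{3/2}}\Big)^{\alpha},\qquad
\|\nabla_vG(t)\|_{\infty,m-n}\le CM^nt^{-1/2}.
\end{equation}
\end{theorem}

The proof uses the fact that $\sigma_G$ is a velocity average of $G$. An averaging lemma, which needs no ellipticity, shows that $\sigma_G$ has small \emph{mean} oscillation on space-time boxes of side $s$, at the kinetic scale $s^{3/2}$. This gives no information along a single characteristic. However, the characteristics through a given point $(t,x)$ sweep out such a box as $v$ varies. Hence freezing the coefficients is accurate on average over $v$. That suffices to estimate $\sigma_G$ \emph{pointwise}, since $\sigma_G$ is itself an average over $v$.

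Because the constants are polynomial, interpolation with the $L^p$ norm closes the estimates when $p$ is large. This is done in Section \ref{sec:lp}.

\begin{theorem}\label{thm:lp}
Let $p,k,K,\delta$ be as in Theorem \ref{main}, and let $F_0\in C_c^\infty(\T^3\times\R^3)$ satisfy \eqref{data}. There are $T\in(0,1]$ and $C$, depending only on $p,k,K,\delta$, such that the smooth solution with datum $F_0$ exists beyond time $T$. On $(0,T]$ it satisfies \eqref{est} and $(\mathrm N_{\delta/4})$.
\end{theorem}

For the difference $W$ of two solutions $F$ and $G$, the energy method produces the term $\int\|\nabla_vG\|_\infty^2\|\sigma_W\|^2dt$. The factor $\|\nabla_vG\|_\infty^2$ can be as large as $t^{-1}$ even for bounded data, so Gronwall's inequality does not apply. But $\sigma_W$ is also a velocity average, and on $(0,t)$ it is smaller than $W$ by a power of $t$. In Section \ref{sec:l2} we deduce the following.

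\begin{theorem}\label{thm:uniq}
Let $F$ and $G$ be weak solutions on $[0,T]$ with the same datum. Suppose that $\|\nabla_vG(t)\|_{\infty,6}\le Ct^{-1/2-\kappa}$, and that for each $t\in[0,T)$ the function $G(t)$ satisfies $(\mathrm N_\delta)$ for some $\delta$. Then $F=G$.
\end{theorem}

The individual tools are known. Lemma \ref{lem:av} is a variant of the averaging lemmas of \cite{GLPS,DL}. Kolmogorov kernels with time-dependent coefficients are used for Schauder estimates in \cite{HW}, and coefficients are frozen along characteristics in \cite{CNY}. Barriers like those of Section \ref{sec:max} appear in \cite{CSS,HST,GHS}. The combination of large amplitude with small relative entropy was used for the cutoff Boltzmann equation in \cite{DHWY}. The decay rate \eqref{decay} is derived from \cite{CM}. Our contribution is the use of averaging in Theorems \ref{thm:holder} and \ref{thm:uniq}, and the $L^p$ theory that results.

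\section{Basic Estimates}\label{sec:basic}

We collect bounds on the coefficients, two quoted theorems, and their first consequences. Functions on $\T^3$ are identified with periodic functions on $\R^3$.

\begin{lemma}\label{lem:coef}
For $f=f(v)$,
\begin{gather}
\|\sigma_f\|_{L^\infty}+\|\nabla_v\sigma_f\|_{L^\infty}\le C\|w^6f\|_{L^\infty},\qquad
\|\sigma_f\|_{L^\infty}\le C\|f\|_{L^1}^{2/3}\|f\|_{L^\infty}^{1/3},\label{c1}\\
\|\sigma_f\|_{L^\infty}\le C\|w^2f\|_{L^2},\qquad \|b_f\|_{L^6}\le C\|f\|_{L^2}.\label{c2}
\end{gather}
If $f\ge0$ and $f\ge\delta$ on $B_\delta(v_0)$ with $|v_0|\le1/\delta$, then $\sigma_f\ge\lambda w^{-3}I$ for some $\lambda=\lambda(\delta)\in(0,1]$.
\end{lemma}

\begin{proof}
The upper bounds follow from $|\phi|\le C|z|^{-1}$ and $|\nabla\phi|\le C|z|^{-2}$, by the H\"older and Hardy--Littlewood--Sobolev inequalities. For a unit vector $e$ we have $\phi(z)e\cdot e=|z\times e|^2|z|^{-3}$. For $u\in B_\delta(v_0)$ we have $|v-u|\le C_\delta w(v)$. Finally $\int_{B_\delta(v_0)}|(v-u)\times e|^2du\ge c\delta^5$, since the integrand is the squared distance from $u$ to a line.
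\end{proof}

\begin{remark}\label{rem:chain}
Suppose that $\cT u=\nabla_v\cdot J+g$, where $u,\nabla_vu,J,g$ are locally square integrable. Mollification in $(t,x)$ commutes with $\cT$. It shows in the usual way that $u$ is continuous in time with values in $L^2_{\rm loc}$, and that the equation may be tested against $\varphi(v)u$ or $\varphi(v)u_+$ for $\varphi\in C_c^\infty$. In particular, Definition \ref{def} contains all nonnegative solutions with $\|F(t)\|_{\infty,6}$ bounded and $\nabla_vF\in L^2$.
\end{remark}

\begin{theorem}[Theorems 1.2--1.4 in \cite{HST}]\label{thm:HST}
Let $0\le F_0\in C_c^\infty(\T^3\times\R^3)$ satisfy $(\mathrm N_\delta)$. There are $T_*\in(0,\infty]$ and a continuous solution $F\ge0$ of \eqref{landau} on $[0,T_*)$ with the following properties. Every norm $\|F(t)\|_{\infty,j}$ is locally bounded on $[0,T_*)$, and $F$ is regular on compact subintervals of $(0,T_*)$. If $T_*<\infty$, then $\|F(t)\|_{\infty,6}$ is unbounded as $t\to T_*$.
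\end{theorem}

The results of \cite{HST} are stated for $x\in\R^3$; periodicity follows from the uniqueness proved there for H\"older data. We call $F$ the \emph{smooth solution} with datum $F_0$.

\begin{theorem}[Theorem 1.1 in \cite{CM}]\label{thm:CM}
Let $j>4$. Suppose that $G_0$ satisfies \eqref{cons} and that $\|w^j(G_0-\mu)\|_{H^2_xL^2_v}$ is smaller than a constant depending on $j$. Then \eqref{landau} has a global distributional solution $G$ with datum $G_0$ such that
\[
w^j(G-\mu)\in L^\infty_tH^2_xL^2_v,\qquad w^{j-3/2}\nabla_v(G-\mu)\in L^2_tH^2_xL^2_v,
\]
and $\|G(t)-\mu\|_{L^2}\le C_j(1+t)^{-(j-4)/3}$.
\end{theorem}

\begin{lemma}\label{lem:lp}
A smooth solution conserves mass, momentum and energy. For $q\ge2$ and $j\ge0$ it satisfies
\begin{equation}\label{lq}
\|F(t)\|_{q,j}\le\|F_0\|_{q,j}\exp\Big(C_{q,j}\int_0^t\|F(s)\|_{\infty,6}\,ds\Big).
\end{equation}
If $p,k$ are as in Theorem \ref{main}, $\|F_0\|_{p,k}\le K$ and $\|F_0-\mu\|_{L^1}\le\varepsilon$, then
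\begin{equation}\label{l1}
\|F(t)-\mu\|_{L^1}\le C_K\,\varepsilon^{1/4}\qquad(0\le t<T_*).
\end{equation}
\end{lemma}

\begin{proof}
The conservation laws and the $H$-theorem are classical. By \eqref{forms},
\[
\cT F^q\le\sigma_F:D_v^2F^q+8\pi qF^{q+1}.
\]
Multiply by $w^{qj}$ and integrate by parts twice. Since $|D_v^2:(\sigma_Fw^{qj})|\le C\|F\|_{\infty,6}w^{qj}$, we get \eqref{lq}.

Let $H(F)=F\log(F/\mu)-F+\mu$, so that $\iint H(F(t))$ is nonincreasing. We have the elementary inequalities
\[
\frac{3(F-\mu)^2}{2F+4\mu}\le H(F)\le|F-\mu|\big(1+\log_+(F/\mu)\big)\le C|F-\mu|(w^2+F).
\]
By the Cauchy--Schwarz inequality, the upper bound gives $\iint H(F_0)\le C_K\varepsilon^{1/2}$, and the lower bound then gives \eqref{l1}.
\end{proof}

\section{Maximum Principle}\label{sec:max}

We first show that the no-vacuum condition persists for a short time, for any weak solution.

\begin{lemma}\label{lem:lower}
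There is $\Lambda_\delta>0$ with the following property. If $F$ is a weak solution whose datum satisfies $(\mathrm N_\delta)$, and if $t\le\delta^2/8$ and $\int_0^t\|F\|_{\infty,6}\,ds\le\Lambda_\delta$, then $F(t)$ satisfies $(\mathrm N_{\delta/4})$. In particular $\sigma_{F(t)}\ge\lambda(\delta/4)w^{-3}I$.
\end{lemma}

\begin{proof}
Fix $x_0$ and the corresponding $v_0$. Take $\chi\in C_c^\infty(B_\delta\times B_\delta)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{\delta/2}\times B_{\delta/2}$, and extend it periodically in the first variable. Put
\[
\psi=\delta\chi(x-x_0-tv,v-v_0)-C_\delta\int_0^t\|F(s)\|_{\infty,6}\,ds .
\]
The first term is annihilated by $\cT$. By \eqref{c1}, $\cT\psi\le\sigma_F:D_v^2\psi$ if $C_\delta$ is large. Hence $u=\psi-F$ satisfies
\[
\cT u\le\nabla_v\cdot(\sigma_F\nabla_vu)-b_F\cdot\nabla_vu .
\]
The function $u_+$ has compact support in $v$ and vanishes at $t=0$. Testing with it gives
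\[
\frac{d}{dt}\|u_+\|_{L^2}^2\le\iint(\nabla_v\cdot b_F)u_+^2\le0 ,
\]
so $F\ge\psi$. Take $\Lambda_\delta=\delta/(2C_\delta)$. For $t\le\delta^2/8$ we then have $\psi\ge\delta/2$ on $B_{\delta/4}(x_0)\times B_{\delta/2}(v_0)$.
\end{proof}

The next lemma controls large velocities for all time. Let $c_*=\frac12\min_{|v|\le1}\mu$.

\begin{lemma}\label{lem:upper}
Let $m\ge6$. If $F$ is regular on $[t_0,t_1]$ and $\|F(t)-\mu\|_{\infty,6}\le c_*$ there, then
\[
\|F(t)\|_{\infty,m}\le\max\{\|F(t_0)\|_{\infty,m},\,C_m\}\qquad(t_0\le t\le t_1).
\]
\end{lemma}

\begin{proof}
We have $F\ge c_*$ for $|v|\le1$, and $F\le Cw^{-6}$. Thus $\operatorname{tr}\sigma_F\ge cw^{-1}$. Since $\phi(z)z=0$,
\[
\sigma_Fv\cdot v=\int\phi(v-u)u\cdot u\,F(u)\,du\le C .
\]
As $D_v^2w^{-m}=-mw^{-m-2}I+m(m+2)w^{-m-4}v\otimes v$, it follows that
\[
\sigma_F:D_v^2w^{-m}+8\pi Fw^{-m}\le w^{-m}\big(-cmw^{-3}+Cm^2w^{-4}\big)<0\qquad\text{for }w\ge R_m .
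\]
Let $M'$ be the maximum of $w^mF$ on $[t_0,t_1]\times\T^3\times\R^3$. If $M'$ exceeds both $\|F(t_0)\|_{\infty,m}$ and $C_m:=CR_m^m$, it is attained at a point with $t>t_0$ and $w\ge R_m$. At that point
\[
0\le\cT F\le M'\big(\sigma_F:D_v^2w^{-m}+8\pi Fw^{-m}\big)<0,
\]
which is impossible.
\end{proof}

\section{Velocity Averages}\label{sec:av}

\subsection{An averaging lemma for the diffusion matrix}

\begin{lemma}\label{lem:av}
Let $X=\T^3$ or $\R^3$, and let $0<T\le1$. Let $u\in C([0,T];L^2(X\times\R^3))$ satisfy
\[
\cT u=\sum_{|\nu|\le2}\partial_v^\nu S_\nu,\qquad u(0)=0,\qquad
B:=\|w^2u\|+\sum_{|\nu|\le2}\|w^2S_\nu\|<\infty,
\]
where the norms are those of $L^2((0,T)\times X\times\R^3)$. Then, with an absolute constant $C$ and for $|y|\le1$,
\[
\|\sigma_u\|_{L^2_{t,x}L^\infty_v}\le CT^{\gamma}B,\qquad
\|\Delta_y\sigma_u\|_{L^2_{t,x}L^\infty_v}\le C|y|^{\gamma}B .
\]
\end{lemma}

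\begin{proof}
\textit{Step 1. Smooth averages.} Extend $u$ and $S_\nu$ by zero outside $(0,T)$. Let $\chi(v)$ be complex valued with $\|\chi\|_{C^2}\le1$, and put $\rho=\int\chi u\,dv$. A hat denotes the Fourier transform in $x$. Let $B(\xi)$ be defined like $B$, using the $L^2_{t,v}$ norms of $\hat u$ and $\hat S_\nu$ at frequency $\xi$. For $t<T$ and $s>0$, Duhamel's formula gives
\begin{equation}\label{duh}
\hat\rho(t)=\int\chi e^{-isv\cdot\xi}\hat u(t-s)\,dv
+\sum_\nu(-1)^{|\nu|}\int_0^s\!\!\int\partial_v^\nu\big(\chi e^{-irv\cdot\xi}\big)\hat S_\nu(t-r)\,dvdr .
\end{equation}
Since $w^{-2}\in L^2(\R^3)$, the last sum has norm at most $Cs(1+s|\xi|)^2B(\xi)$ in $L^2(0,T)$. If $s=T$, the first term vanishes, and so
\begin{equation}\label{low}
\|\hat\rho(\xi)\|_{L^2(0,T)}\le CT(1+T|\xi|)^2B(\xi).
\end{equation}

Next let $|\xi|\ge1$, and average \eqref{duh} over $s\in(0,\ell)$. For each $v$ the first term becomes a convolution in time. Its symbol at time frequency $\tau$ is bounded by $C(1+\ell|\tau+v\cdot\xi|)^{-1}$. The integrals of $w^{-4}$ over planes are bounded, so
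\[
\sup_\tau\int w^{-4}(1+\ell|\tau+v\cdot\xi|)^{-2}\,dv\le C(\ell|\xi|)^{-1}.
\]
By the Plancherel and Cauchy--Schwarz inequalities,
\[
\|\hat\rho(\xi)\|_{L^2(0,T)}\le C\big[(\ell|\xi|)^{-1/2}+\ell(1+\ell|\xi|)^2\big]B(\xi).
\]
With $\ell=|\xi|^{-5/7}$ this is at most $C\la\xi\ra^{-1/7}B(\xi)$. For $|\xi|\le1$ the same bound is trivial. Using \eqref{low} instead when $|\xi|\le T^{-7/5}$, we conclude that
\begin{equation}\label{rho}
\|\rho\|_{L^2_{t,x}}\le CT^{1/5}B,\qquad \|\Delta_y\rho\|_{L^2_{t,x}}\le C|y|^{1/7}B .
\end{equation}

\textit{Step 2. The singular kernel.} Let $(U,a)$ be either $(u,T^{1/5})$ or $(\Delta_yu,|y|^{1/7})$. Since $\phi=D^2|z|$, its Fourier transform is $8\pi|\eta|^{-4}\eta\otimes\eta$. Therefore, for $P\ge1$,
\[
\|\sigma_U\|_{L^\infty_v}\le C\int_{|\eta|\le P}|\eta|^{-2}\Big|\int e^{-i\eta\cdot v}U\,dv\Big|\,d\eta+CP^{-1/2}\|U\|_{L^2_v}.
\]
The function $e^{-i\eta\cdot v}$ has $C^2$ norm at most $C\la\eta\ra^2$. By \eqref{rho} and Minkowski's inequality, $\|\sigma_U\|_{L^2_{t,x}L^\infty_v}\le C(P^3a+P^{-1/2})B$. The choice $P=a^{-2/7}$ gives $Ca^{1/7}B$. This proves the lemma, because $\gamma\le1/49$.
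\end{proof}

\subsection{Oscillation along the characteristics through a point}
For $G$ as in Theorem \ref{thm:holder}, define
\[
\omega(t,x;y)=\sup_{v\in\R^3}|\sigma_G(t,x+y,v)-\sigma_G(t,x,v)| .
\]

\begin{lemma}\label{lem:ray}
Assume \eqref{hyp}. For $0<L\le t/2$ and $x,y\in\R^3$,
\[
\int_{L/2}^L\int_{\R^3}w(v)^{-4}\,\omega(t-s,x-sv;y)\,dvds\le CM^2L\,(|y|/L)^{\gamma}.
\]
\end{lemma}

\begin{proof}
We first claim that, for every $x_0\in\R^3$,
\begin{equation}\label{box}
\int_{t-L}^t\int_{B_L(x_0)}\omega(t',x';y)\,dx'dt'\le CM^2L^4(|y|/L)^\gamma .
\end{equation}
For $|y|>L$ this follows from $\omega\le CM$. For $|y|\le L$, fix $\chi\in C_c^\infty((0,1]\times\R^3)$ equal to $1$ on $[1/2,1]\times B_1$, and set
\[
u(r,x',v)=\chi(r,x')\,G(t-2L+2Lr,\ x_0+2Lx',\ v).
\]
By \eqref{forms}, in the new variables,
\[
\cT u=(\cT\chi)G+2L\big[D_v^2:(\chi\sigma_GG)-2\nabla_v\cdot(\chi b_GG)\big].
\]
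Lemma \ref{lem:av} applies on $(0,1)\times\R^3\times\R^3$ with $B\le CM^2$. Its second estimate, with increment $y/(2L)$, gives \eqref{box} after the Cauchy--Schwarz inequality and a return to the original variables.

Now let $R\ge1$ and substitute $x'=x-sv$, so that $dv=s^{-3}dx'\le8L^{-3}dx'$. The ball $B_{RL}(x)$ is covered by $CR^3$ balls of radius $L$. Hence \eqref{box} yields
\[
\int_{L/2}^L\int_{|v|\le R}\omega(t-s,x-sv;y)\,dvds\le CR^3M^2L(|y|/L)^\gamma .
\]
Multiply by $R^{-4}$ and sum over $R=1,2,4,\dots$.
\end{proof}

\section{$L^\infty$ to H\"older Estimate}\label{sec:holder}

In this section $G$ is as in Theorem \ref{thm:holder}, and constants depend only on $m$. We fix a point $(t,x,v)$ and write $w=w(v)$ and $\Theta=Mw$. The parameter $\tau$ always lies in $(0,t/2]$.

\subsection{Freezing the coefficients}
Let $A(s)=\sigma_G(t-s,x-sv,v)$ for $0\le s\le t/2$. Let $g_s(\zeta)$, $\zeta=(y,u)\in\R^6$, be the centered Gaussian density with covariance matrix
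\[
\Sigma_s=2\int_0^1\begin{pmatrix}(1-r)^2A(sr)&-(1-r)A(sr)\\-(1-r)A(sr)&A(sr)\end{pmatrix}dr .
\]
For a function $H$ put
\[
P_sH(t,x,v)=\int g_s(\zeta)H(z_s)\,d\zeta,\qquad z_s=(t-s,\ x-sv+s^{3/2}y,\ v+s^{1/2}u).
\]
The function $\Gamma_s(Y,U)=s^{-6}g_s(s^{-3/2}Y,s^{-1/2}U)$ is Kolmogorov's kernel. It solves
\[
\partial_s\Gamma=U\cdot\nabla_Y\Gamma+A(s):D_U^2\Gamma
\]
and tends to the Dirac mass as $s\to0$. Thus $\frac{d}{ds}P_sG=P_s[A(s):D_v^2G-\cT G]$, and
\begin{equation}\label{rep}
G(t,x,v)=P_\tau G+\int_0^\tau P_s\big[Q(G,G)-A(s):D_v^2G\big]\,ds .
\end{equation}
This identity remains true if $v$ is varied while $A$ is held fixed. Integration by parts gives
\begin{equation}\label{ibp}
\begin{split}
P_s[\nabla_vH]&=-s^{-1/2}\int\nabla_ug_s\,H(z_s)\,d\zeta,\\
\nabla_v(P_sH)&=s^{-1/2}\int(\nabla_y-\nabla_u)g_s\,H(z_s)\,d\zeta\qquad(A\text{ held fixed}).
\end{split}
\end{equation}

The quadratic form of $\Sigma_s$ at $(e,f)$ is $2\int_0^1A(sr)((1-r)e-f)\cdot((1-r)e-f)\,dr$. By \eqref{hyp} and \eqref{c1},
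\begin{equation}\label{cov}
c\,\Theta^{-3}I\le\Sigma_s\le CMI .
\end{equation}
For any centered Gaussian density $g$ whose covariance obeys \eqref{cov}, the derivatives of order at most two are bounded by $C\Theta^{12}e^{-c|\zeta|^2/M}$. Since $s\le1/M$, this implies
\begin{equation}\label{ker}
\big(|g|+|\nabla g|+|D^2g|\big)(\zeta)\,(1+s^{1/2}|u|)^{m}\le C\Theta^{17}\la\zeta\ra^{-10}.
\end{equation}
We use \eqref{ker} together with
\begin{gather}
w(v+s^{1/2}u)^{-j}\le Cw^{-j}(1+s^{1/2}|u|)^m\qquad(0\le j\le m),\label{peetre}\\
|\sigma_G(z_s)-A(s)|\le\omega(t-s,x-sv;s^{3/2}y)+CMs^{1/2}|u| .\label{osc}
\end{gather}

\begin{lemma}\label{lem:freeze}
Define
\[
E(x,v)=\int_0^\tau\!\!\int_{\R^3}\omega(t-s,x-sv;s^{3/2}y)\,\frac{dy}{\la y\ra^{7}}\frac{ds}{s},\qquad
E_h(x,v)=\frac1\tau\int_0^\tau\omega(t-s,x-sv;h)\,ds .
\]
Then
\begin{align}
|G-P_\tau G|(t,x,v)&\le C\Theta^{19}w^{-m}\big(\tau^{1/2}+E(x,v)\big),\label{err}\\
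|\Delta_hG|(t,x,v)&\le C\Theta^{19}w^{-m}\big(\tau^{1/2}+E(x,v)+E(x+h,v)+|h|\tau^{-3/2}+E_h(x,v)\big).\label{diff}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{forms}, the bracket in \eqref{rep} equals $D_v^2:((\sigma_G-A)G)-2\nabla_v\cdot(b_GG)$. Move the derivatives to $g_s$ by \eqref{ibp}, and use \eqref{ker}--\eqref{osc}. The left side of \eqref{err} is then at most
\[
C\Theta^{17}Mw^{-m}\int_0^\tau\!\!\int\Big[s^{-1}\omega(t-s,x-sv;s^{3/2}y)+Ms^{-1/2}\la u\ra\Big]\la\zeta\ra^{-10}\,d\zeta ds,
\]
which gives \eqref{err}.

Let $g'_\tau$ and $\Sigma'_\tau$ be the objects attached to the point $(t,x+h,v)$. Then
\[
P_\tau G(t,x+h,v)-P_\tau G(t,x,v)=\int\big[g'_\tau(y-\tau^{-3/2}h,u)-g_\tau(y,u)\big]G(z_\tau)\,d\zeta .
\]
By \eqref{ker} and \eqref{peetre}, removing the translation costs $C\Theta^{18}w^{-m}|h|\tau^{-3/2}$. Along the segment from $\Sigma_\tau$ to $\Sigma_\tau'$ the bounds \eqref{cov} hold, and the derivative of the Gaussian is $\frac12(\Sigma'_\tau-\Sigma_\tau):D^2g$. Since $|\Sigma'_\tau-\Sigma_\tau|\le CE_h(x,v)$, replacing $g'_\tau$ by $g_\tau$ costs $C\Theta^{18}w^{-m}E_h(x,v)$. Adding \eqref{err} at the two points gives \eqref{diff}.
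\end{proof}

\subsection{H\"older continuity of the diffusion matrix}
Let $\beta=\gamma/9=1/450$, so that $\alpha=\beta/3$.

\begin{lemma}\label{lem:sigma}
For $0<t\le T$ and all $x,h$, we have $\omega(t,x;h)\le CM^{15}(|h|/t^{3/2})^{\beta}$.
\end{lemma}

\begin{proof}
Let $q=|h|/t^{3/2}$. We may assume $0<q\le1$, since $\omega\le CM$. Split $(0,\tau)$ into the intervals $(L/2,L)$ with $L=2^{-i}\tau$, $i\ge0$. For $s$ in such an interval, a dilation of $y$ by a bounded factor gives
\[
\int\omega(t-s,x-sv;s^{3/2}y)\la y\ra^{-7}dy\le C\int\omega(t-s,x-sv;L^{3/2}y)\la y\ra^{-7}dy .
\]
By Lemma \ref{lem:ray}, uniformly in $x$,
\begin{align*}
\int w^{-4}E\,dv&\le CM^2\sum_L\int(L^{1/2}|y|)^\gamma\la y\ra^{-7}dy\le CM^2\tau^{\gamma/2},\\
\int w^{-4}E_h\,dv&\le CM^2\tau^{-1}\sum_LL^{1-\gamma}|h|^\gamma\le CM^2(|h|/\tau)^\gamma .
\end{align*}
We integrate \eqref{diff} in $v$, using $m\ge23$, and choose $\tau=tq^{1/3}/2$. Since $t\le1$,
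\[
\int|\Delta_hG(t,x,v)|\,dv\le CM^{21}\big(\tau^{\gamma/2}+|h|\tau^{-3/2}+(|h|/\tau)^\gamma\big)\le CM^{21}q^{\gamma/6}.
\]
The second bound in \eqref{c1}, applied to $\Delta_hG$, completes the proof.
\end{proof}

As $t-s\ge t/2$, Lemma \ref{lem:sigma} gives $E\le CM^{15}(\tau/t)^\beta$ and $E_h\le CM^{15}(|h|/t^{3/2})^\beta$. Hence \eqref{err} and \eqref{osc} improve to
\begin{gather}
|G-P_\tau G|(t,x,v)\le C_1\Theta^{34}w^{-m}(\tau/t)^\beta,\label{err2}\\
|\sigma_G(z_s)-A(s)|\le CM^{15}(s/t)^\beta\la\zeta\ra,\label{osc2}
\end{gather}
where we take $C_1\ge1$.

\begin{proof}[Proof of Theorem \ref{thm:holder}]
For $q=|h|/t^{3/2}\le1$, insert the bounds for $E$ and $E_h$ in \eqref{diff}, again with $\tau=tq^{1/3}/2$. This gives $|\Delta_hG|\le C\Theta^{34}w^{-m}q^{\beta/3}$. For $q>1$ the same bound is trivial. The first estimate in \eqref{reg} follows.

Let $\mathcal D=\sup_{0<t\le T}t^{1/2}\|\nabla_vG(t)\|_{\infty,m-n}$, which is finite because $G$ is regular. This time we write the bracket in \eqref{rep} as
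\[
\nabla_v\cdot\big((\sigma_G-A)\nabla_vG\big)-b_G\cdot\nabla_vG+8\pi G^2 .
\]
Differentiate \eqref{rep} in $v$ with $A$ held fixed. By \eqref{ibp}, \eqref{ker}, \eqref{peetre} and \eqref{osc2},
\[
|\nabla_vG|\le C\Theta^{17}w^{-m}\Big[\frac{M}{\tau^{1/2}}+\int_0^\tau\Big\{\frac{\mathcal Dw^{n}}{t^{1/2}}\Big(\frac{M^{15}}{s}\Big(\frac st\Big)^\beta+\frac M{s^{1/2}}\Big)+\frac{M^2}{s^{1/2}}\Big\}\,ds\Big].
\]
Therefore, for some $C_2\ge1$,
\[
t^{1/2}w^{m-n}|\nabla_vG(t,x,v)|\le C_2\Theta^{32}\big[w^{-n}(t/\tau)^{1/2}+\mathcal D(\tau/t)^\beta\big].
\]
Choose $\tau=t(2C_2\Theta^{32})^{-1/\beta}\le t/2$. Since $32+16/\beta\le n$, the right side is at most $CM^n+\mathcal D/2$. Taking the supremum over $(t,x,v)$ gives $\mathcal D\le CM^n$.
\end{proof}

\section{$L^p-L^\infty$ Estimate}\label{sec:lp}

\begin{lemma}\label{lem:interp}
Under the assumptions of Theorem \ref{thm:holder}, for $p\ge n$ and $0<t\le T$,
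\[
\|G(t)\|_{\infty,m}\le1+C(M/t)^{n/p}\sup_{0\le s\le t}\|G(s)\|_{p,m+1}.
\]
\end{lemma}

\begin{proof}
Take $\tau=t(2C_1\Theta^{34})^{-1/\beta}$, so that \eqref{err2} gives $G\le w^{-m}+P_\tau G$. Under the probability density $g_\tau$, the Gaussian variable $\tau^{1/2}u$ has covariance at most $CM\tau\le C$. By H\"older's inequality,
\[
w^{m+1}P_\tau G\le C\int g_\tau\,(1+\tau^{1/2}|u|)^{m+1}(w^{m+1}G)(z_\tau)\,d\zeta
\le C\Big(\int g_\tau\,(w^{m+1}G)^p(z_\tau)\,d\zeta\Big)^{1/p}.
\]
By \eqref{ker} and $\tau\le1$, the periodization of $\Gamma_\tau$ in $Y$ is bounded by $C\Theta^{17}\tau^{-6}$. Since $17+6\cdot34/\beta\le n$, this is at most $C(Mw/t)^n$. Hence
\[
w^{m+1}P_\tau G\le C(Mw/t)^{n/p}\|G(t-\tau)\|_{p,m+1}.
\]
The lemma follows because $w^{n/p}\le w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lp}]
Put $m=k-1$ and $\Lambda(t)=\int_0^t\|F(s)\|_{\infty,m}\,ds$. By Lemmas \ref{lem:lp} and \ref{lem:lower}, there is $\Lambda_0=\Lambda_0(p,k,\delta)>0$ with the following property. If $T_1<T_*$, $T_1\le\delta^2/8$ and $\Lambda(T_1)\le\Lambda_0$, then for $t\le T_1$
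\[
\|F(t)\|_{p,k}\le2\|F_0\|_{p,k},\qquad F(t)\text{ satisfies }(\mathrm N_{\delta/4}),\qquad \sigma_F\ge\lambda w^{-3}I,
\]
where $\lambda=\lambda(\delta/4)$. Fix such a $T_1$, and let $H=\sup_{0<t\le T_1}t^\theta\|F(t)\|_{\infty,m}<\infty$. For $0<t\le T_1$ set
\[
M=2(H+\lambda^{-1})t^{-\theta},\qquad \ell=t/(2M).
\]
After a translation in time, the assumptions of Theorem \ref{thm:holder} hold on $[t-\ell,t]$. Since $\theta=2n/p\le1/2$, Lemma \ref{lem:interp} gives
\[
\|F(t)\|_{\infty,m}\le1+CK(M^2/t)^{\theta/2}\le1+CK(H+\lambda^{-1})^\theta t^{-\theta}.
\]
Thus $H\le1+CK(H+\lambda^{-1})^\theta$, and $H\le H_0$ for some $H_0=H_0(p,k,K,\delta)$. In particular $\Lambda(T_1)\le2H_0T_1^{1-\theta}$.

Choose $T\le\delta^2/8$ with $2H_0T^{1-\theta}\le\Lambda_0/2$. By continuity of $\Lambda$, every $T_1\le T$ with $T_1<T_*$ satisfies $\Lambda(T_1)\le\Lambda_0$. The bound $H\le H_0$ and Theorem \ref{thm:HST} then force $T_*>T$.

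Finally, $M\le Ct^{-\theta}$ and $m-n\ge k/2$. Theorem \ref{thm:holder} on $[t-\ell,t]$ gives
\[
\|\nabla_vF(t)\|_{\infty,k/2}\le Ct^{-1/2-(n+1)\theta},\qquad
\|\Delta_hF(t)\|_{\infty,k/2}\le Ct^{-3\alpha/2-(n+1)\theta}|h|^\alpha .
\]
Since $(n+1)\theta\le\kappa$ for $p\ge10^{13}$, and $3\alpha/2\le\kappa$, we obtain \eqref{est}.
\end{proof}

\section{$L^2$ Estimates}\label{sec:l2}

\subsection{Energy inequality and uniqueness}
For functions $f,g$ of $v$, write $J(f,g)=\sigma_f\nabla_vg-b_fg$. By \eqref{c2} and the Sobolev inequality,
\begin{equation}\label{flux}
\begin{split}
\|w^{7/2}J(f,g)\|_{L^2_v}&\le C\|\sigma_f\|_{L^\infty_v}\|w^{7/2}\nabla_vg\|_{L^2_v}+C\|f\|_{L^2_v}\|w^{7/2}g\|_{L^3_v}\\
&\le C\|w^2f\|_{L^2_v}\|w^{7/2}g\|_{H^1_v}.
\end{split}
\end{equation}

\begin{lemma}\label{lem:energy}
Let $F$ be a weak solution with $\sigma_F\ge\lambda w^{-3}I$ on $[t_0,t_1]$, where $t_0>0$. Suppose that on this interval $w^2W\in C_tL^2$, $\nabla_vW\in L^2_{\rm loc}$, $w^{7/2}S\in L^2$, and
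\[
\cT W=\nabla_v\cdot(J(F,W)+S).
\]
Then, in integrated form and with $C=C(\lambda)$,
\[
\frac d{dt}\|W\|_{2,2}^2+\lambda\|\nabla_vW\|_{2,1/2}^2\le C(1+\|F\|_{\infty,6})\|W\|_{2,2}^2+C\|S\|_{2,7/2}^2 .
\]
\end{lemma}

\begin{proof}
Let $\varphi=w^4\chi(v/R)$, where $0\le\chi\le1$ is a smooth cutoff equal to $1$ near the origin. Then $|\nabla\varphi|+|D^2\varphi|\le Cw^3$ uniformly in $R\ge1$. Testing with $\varphi W$ and integrating by parts, we find
\begin{multline*}
\frac d{dt}\iint\varphi W^2+2\iint\varphi\,\sigma_F\nabla_vW\cdot\nabla_vW\\
=\iint W^2\big(\sigma_F:D^2\varphi+2b_F\cdot\nabla\varphi+8\pi F\varphi\big)-2\iint S\cdot\nabla_v(\varphi W).
\end{multline*}
The first integral on the right is at most $C\|F\|_{\infty,6}\|W\|_{2,2}^2$. The last term is at most
\[
\lambda\iint\varphi w^{-3}|\nabla_vW|^2+C\|S\|_{2,7/2}^2+C\|W\|_{2,2}^2 .
\]
Integrate in time and let $R\to\infty$.
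\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniq}]
Let $t_0$ be the largest time up to which $F=G$, and suppose $t_0<T$. The hypotheses survive a translation in time, so we may assume $t_0=0$. By Lemma \ref{lem:lower}, $\sigma_F\ge\lambda w^{-3}I$ on some interval $[0,t_1]$ with $0<t_1\le1$. The difference $W=F-G$ satisfies
\begin{align}
\cT W&=\nabla_v\cdot\big(J(F,W)+J(W,G)\big)\label{W1}\\
&=D_v^2:(\sigma_FW+\sigma_WG)-2\nabla_v\cdot(b_FW+b_WG).\label{W2}
\end{align}
Put $e(t)=\sup_{s\le t}\|W(s)\|_{2,2}$ and $f(t)=\|\sigma_W(t)\|_{L^2_xL^\infty_v}$. By \eqref{flux},
\[
\|J(W,G)\|_{2,7/2}\le Ct^{-1/2-\kappa}f(t)+Ct^{-\kappa}\|W\|_{2,2}.
\]
Apply Lemma \ref{lem:energy} to \eqref{W1} on $[t',t]$, use Gronwall's inequality, and let $t'\to0$. Since $t^{-2\kappa}$ is integrable and $\|W(t')\|_{2,2}\to0$,
\begin{equation}\label{gron}
e(t)^2\le C\int_0^ts^{-1-2\kappa}f(s)^2\,ds\qquad(t\le t_1).
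\end{equation}

By Lemma \ref{lem:coef}, the four products in \eqref{W2} have norm $\|\cdot\|_{2,2}$ at most $Ct^{-\kappa}\|W(t)\|_{2,2}$. Lemma \ref{lem:av} therefore applies on $(0,s)$ with $B\le Cs^{1/2-\kappa}e(s)$, and it gives
\[
\int_0^sf(r)^2\,dr\le Cs^{1+2\gamma-2\kappa}e(s)^2 .
\]
Split the integral in \eqref{gron} at the points $2^{-i}t$. Since $2\gamma-4\kappa=1/50$,
\[
e(t)^2\le C\sum_{i\ge0}(2^{-i}t)^{2\gamma-4\kappa}e(t)^2\le Ct^{1/50}e(t)^2 .
\]
Hence $e(t)=0$ for small $t>0$, which contradicts the choice of $t_0$.
\end{proof}

\subsection{Three derivatives in $x$}
The next lemma is used only for the decay rate \eqref{decay}. It relies on Bouchut's estimate \cite[Theorem 1.3]{B}: if $\cT u=\nabla_v\cdot S_1+S_0$ on $\R\times\R^3\times\R^3$, then
\begin{equation}\label{bouchut}
\||\nabla_x|^{1/3}u\|_{L^2}\le C\big(\|u\|_{L^2}+\|\nabla_vu\|_{L^2}+\|S_0\|_{L^2}+\|S_1\|_{L^2}\big).
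\end{equation}
A cutoff in $x$ shows that \eqref{bouchut} also holds for $x\in\T^3$, with $\|wu\|_{L^2}$ in place of $\|u\|_{L^2}$.

\begin{lemma}\label{lem:h3}
Let $G$ be regular on $[1,3]$, with $\|G\|_{\infty,22}+\|\nabla_vG\|_{\infty,22}\le M$ and $\sigma_G\ge M^{-1}w^{-3}I$. Then $\|\nabla_x^3G(2)\|_{L^2}\le C(M)$.
\end{lemma}

\begin{proof}
Constants may depend on $M$. Put
\[
X=\|\nabla_x^3G\|_{2,2}^2,\qquad Y=\|\nabla_v\nabla_x^3G\|_{2,1/2}^2,\qquad Z=\||\nabla_x|^{10/3}G\|_{L^2}^2 .
\]
A component $U$ of $\nabla_x^3G$ solves $\cT U=\nabla_v\cdot(J(G,U)+S)$, where $S$ is a sum of terms $J(\nabla_x^iG,\nabla_x^{3-i}G)$ with $1\le i\le3$.

For each $v$ we use the Gagliardo--Nirenberg inequality
\[
\|\nabla_x^jf\|_{L^{6/j}(\T^3)}\le C\|f\|_{L^\infty}^{1-j/3}\|\nabla_x^3f\|_{L^2}^{j/3}\qquad(0\le j\le3),
\]
with $f=G$ or $f=\nabla_vG$. We then apply the Minkowski and H\"older inequalities in $v$, placing the excess weight (at most $w^{10}$) on $\|f\|_{L^\infty_x}$. For $1\le i\le3$ this gives
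\[
\|w^2\nabla_x^iG\|_{L^{6/i}_xL^2_v}\le CX^{i/6},\qquad
\|w^{7/2}\nabla_x^{3-i}G\|_{L^{6/(3-i)}_xH^1_v}\le C(X+Y)^{(3-i)/6}.
\]
By \eqref{flux} and Young's inequality, $\|S\|_{2,7/2}^2\le aY+C_aX$ for every $a>0$. Lemma \ref{lem:energy} now yields $X'+cY\le CX$.

Take $\psi\in C_c^\infty(1,3)$ with $0\le\psi\le1$ and $\psi(2)=1$, and let $\mathcal I=\int\psi^{27}X\,dt$. Multiplying the last inequality by $\psi^{28}$ gives
\[
X(2)+\int\psi^{28}Y\,dt\le C\mathcal I .
\]
Estimate \eqref{bouchut} for $\psi^{15}U$ gives $\int\psi^{30}Z\,dt\le C\int\psi^{28}(X+Y)\,dt\le C\mathcal I$. H\"older's inequality in frequency and velocity gives $X\le CZ^{9/10}\|G\|_{2,20}^{1/5}\le CZ^{9/10}$. Therefore
\[
\mathcal I\le C\Big(\int\psi^{30}Z\,dt\Big)^{9/10}\le C\mathcal I^{9/10}.
\]
Since $\mathcal I$ is finite, $\mathcal I\le C$, and so $X(2)\le C$.
\end{proof}

\section{Proof of Theorem \ref{main}}

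By mollification and truncation, choose $0\le F_0^j\in C_c^\infty(\T^3\times\R^3)$ satisfying $(\mathrm N_{\delta/2})$, with $\|F_0^j\|_{p,k}\le2K$ and $\|F^j_0-F_0\|_{p,k}\to0$. The convergence also holds in $L^1$ and in $\|\cdot\|_{2,2}$. Let $F^j$ be the smooth solutions, and let $T$ be the time given by Theorem \ref{thm:lp} for the parameters $2K$ and $\delta/2$. Put $m=k-1$.

\medskip
\noindent\textbf{Proof of (1) and (2).}

\textit{Existence.} By \eqref{est}, the $F^j$ are bounded and equicontinuous in $(x,v)$, locally uniformly for $t\in(0,T]$. The equation, mollified in $(x,v)$, then gives equicontinuity in $t$. A subsequence converges locally uniformly on $(0,T]\times\T^3\times\R^3$ to some $F\ge0$. The uniform decay in $v$ gives convergence of the coefficients, and $\nabla_vF^j$ converges weakly. So $F$ solves the equation, satisfies \eqref{est}, and $w^2F\in C((0,T];L^2)$.

It remains to check continuity at $t=0$. By \eqref{lq} and \eqref{est},
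\[
\|F^j(t)\|_{2,2}\le e^{Ct^{1-\theta}}\|F^j_0\|_{2,2}.
\]
For a test function $\varphi(x,v)$, the last form in \eqref{forms} gives $|\iint(F^j(t)-F_0^j)\varphi|\le C_\varphi t^{1-\theta}$. Both bounds pass to the limit. Hence $w^2F(t)\rightharpoonup w^2F_0$ in $L^2$ as $t\to0$, and $\limsup_{t\to0}\|F(t)\|_{2,2}\le\|F_0\|_{2,2}$. The convergence is therefore strong. Since $\theta\le\kappa$, $F$ is a weak solution.

\textit{Uniqueness.} The choice of $T$ in Section \ref{sec:lp} gives $T\le\delta^2/32$ and $\int_0^T\|F\|_{\infty,6}\,dt\le\Lambda_{\delta/2}$. By Lemma \ref{lem:lower}, $F(t)$ satisfies $(\mathrm N_{\delta/8})$ for $t\le T$. In view of \eqref{est}, Theorem \ref{thm:uniq} applies with $F$ in the role of $G$. Every weak solution with datum $F_0$ thus coincides with $F$.

\medskip
\noindent\textbf{Proof of (3).}

\textit{Global bounds.} For large $j$ we have $\|F_0^j-\mu\|_{L^1}\le2\varepsilon$. By \eqref{l1}, $\|F^j(t)-\mu\|_{L^1}\le C\varepsilon^{1/4}$ for as long as $F^j$ exists.

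Let $t_1\ge T$ be a time of existence such that
\begin{equation}\label{boot}
\|F^j(s)-\mu\|_{\infty,6}\le c_*\qquad\text{for }T<s\le t_1 .
\end{equation}
This condition is empty when $t_1=T$. By Theorem \ref{thm:lp} and Lemmas \ref{lem:coef} and \ref{lem:upper}, there is $M\ge2$, independent of $\varepsilon$, $j$ and $t_1$, such that \eqref{hyp} holds for $F^j$ on $[T/2,t_1]$. Apply Theorem \ref{thm:holder} on intervals of length $\min\{T/2,1/M\}$. We obtain \eqref{glob} for $F^j$ on $[T,t_1]$.

In particular $f=F^j(t)-\mu$ is bounded in $C^\alpha(\T^3\times\R^3)$ and in $\|\cdot\|_{\infty,m}$. Averaging over a ball of radius $r\le1/2$ gives $\|f\|_{L^\infty}\le Cr^\alpha+Cr^{-6/q}\|f\|_{L^q}$ for $q=1,2$. We optimize in $r$ and use $\|f\|_{\infty,m/2}^2\le\|f\|_{L^\infty}\|f\|_{\infty,m}$. This yields
\begin{equation}\label{int}
\|f\|_{\infty,m/2}\le C\|f\|_{L^1}^{\alpha/14},\qquad \|f\|_{\infty,m/2}\le C\|f\|_{L^2}^{\alpha/8}.
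\end{equation}
Consequently
\begin{equation}\label{small}
\|F^j(t)-\mu\|_{\infty,m/2}\le C\varepsilon^{\alpha/56}\le c_*/2\qquad(T\le t\le t_1)
\end{equation}
if $\varepsilon$ is small. This improves \eqref{boot}. By continuity, \eqref{small} holds on all of $[T,T_*)$, and Theorem \ref{thm:HST} gives $T_*=\infty$.

Passing to the limit as before, we extend $F$ to a global weak solution. It satisfies \eqref{glob} and \eqref{small} for $t\ge T$, and $F(t)$ satisfies \eqref{cons}. Since $F\ge c_*$ for $t\ge T$ and $|v|\le1$, Theorem \ref{thm:uniq} gives uniqueness on every interval.

\textit{Decay.} Lemma \ref{lem:h3} applies to the $F^j$, so $f=F(2)-\mu$ satisfies $\|f\|_{H^3_xL^2_v}\le C$. Since $3k/8+2\le m/2$, H\"older's inequality and \eqref{small} give
\[
\|w^{k/8}f\|_{H^2_xL^2_v}\le C\|f\|_{H^3_xL^2_v}^{2/3}\|f\|_{2,3k/8}^{1/3}\le C\varepsilon^{\alpha/168}.
\]
After decreasing $\varepsilon$, Theorem \ref{thm:CM} with weight $w^{k/8}$ provides a solution $G$ on $[2,\infty)$ with $G(2)=F(2)$. As $H^2(\T^3)\subset L^\infty$, the function $\|w^{7/2}G(t)\|_{L^\infty_xH^1_v}$ is locally square integrable in time. Also $w^2G\in C_tL^2$, by Remark \ref{rem:chain} and the higher weighted bound.

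The difference $W=F-G$ solves \eqref{W1}. By \eqref{flux} and Lemma \ref{lem:energy},
\[
\frac d{dt}\|W\|_{2,2}^2\le C\big(1+\|w^{7/2}G\|_{L^\infty_xH^1_v}^2\big)\|W\|_{2,2}^2 .
\]
Hence $F=G$ for $t\ge2$, and
\[
\|F(t)-\mu\|_{L^2}\le C(1+t)^{-(k/8-4)/3}\le C(1+t)^{-k/25}.
\]
The second inequality in \eqref{int} holds for $F(t)-\mu$ because of \eqref{glob}, and it gives \eqref{decay}. \qed

\end{document}
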